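# Conforming immersed finite elements of every order and dimension, with pointwise flux estimates independent of the contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the elliptic interface problem on an unfitted mesh, we construct an explicit immersed finite element space of any degree in any dimension. It is globally $H^1$-conforming, satisfies both interface conditions exactly, and has exactly the standard Lagrange degrees of freedom. The Galerkin method on this space needs no penalty or stabilization. We prove that it is quasi-optimal for the gradient and for the flux, both in $L^2$ and in $L^\infty$. The constants depend neither on the coefficient contrast nor on how the interface cuts the mesh. We also prove uniform spectral bounds and exponential convergence in the degree. Basis functions near the interface have enlarged supports, and we show that some enlargement is unavoidable.

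## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be an open box. Let $\Gamma\subset\Omega$ be a compact $C^\infty$ hypersurface without boundary, possibly disconnected. It splits $\Omega$ into open sets $\Omega^+$ and $\Omega^-$, one on each side of it. The coefficient $\beta$ equals a constant $\beta^\pm>0$ on $\Omega^\pm$. We label the phases so that
$$\rho:=\beta^-/\beta^+\le 1 .$$
Either phase may touch $\partial\Omega$. Given $f\in L^2(\Omega)$, we seek $u\in H^1_0(\Omega)$ with
$$a(u,v):=\int_\Omega\beta\nabla u\cdot\nabla v=\int_\Omega fv\qquad\forall v\in H^1_0(\Omega).$$
The solution satisfies the jump conditions
$$u^+=u^-,\qquad \beta^+\partial_nu^+=\beta^-\partial_nu^-\qquad\text{on }\Gamma. \tag{J}$$

Fix a degree $m\ge1$. The mesh is either a conforming simplicial mesh, with local space $\mathcal P=P_m$, or a uniform Cartesian grid, with $\mathcal P=Q_m$. It is shape-regular and quasi-uniform, has maximal element diameter $h$, and is unrelated to $\Gamma$. We write $\mathcal N$ for the Lagrange nodes and $N_y$, $y\in\mathcal N$, for the Lagrange basis. An immersed finite element (IFE) method keeps this mesh and builds (J) into the shape functions.

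### 1.2 Previous results

**High-order IFE methods.** Adjerid, Lin and Meghaichi [1] constructed local IFE spaces of any degree in two dimensions that satisfy (J) exactly. Earlier high-order spaces, such as those of [6], satisfy it only approximately. The authors of [1] proved optimal approximation when $f$ is smooth across $\Gamma$, and observed exponential convergence in $m$ numerically. They left the error analysis in two and three dimensions open.

The two-dimensional analysis appeared in [2]. It uses a discontinuous Galerkin penalty proportional to $(\beta^+)^2/\beta^-$ and gives an $L^2$ bound $C\rho^{-2}h^{m+1}\|u\|_{H^{m+1}}$. The recent papers [3, 4] confine the discontinuities to selected elements. They are still two-dimensional and penalized, and the constants in [4] depend on $\beta^\pm$. The contrast-independent energy estimate in [5] is for fitted meshes. The three-dimensional IFE analyses known to us, such as [7, 8], are of lowest order.

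**Conformity and contrast.** Lowest-order conforming spaces in two dimensions were given by Li, Lin and Wu [9] and by Chu, Graham and Hou [10]. Contrast-independent estimates at that order are in [10, 11].

Unfitted methods with doubled unknowns and penalties reach high order in three dimensions [12, 13], with contrast-independent energy estimates in [13]. For linear unfitted Nitsche elements, Burman, Guzmán, Sánchez and Sarkis [14] proved a contrast-independent $L^2$ flux estimate. Generalized finite element methods are conforming. High-order versions add unknowns [15], while the condensed method of [16] keeps the standard number.

**Pointwise estimates.** For the Laplacian, $W^{1,\infty}$ quasi-optimality is classical [18]. High-order maximum-norm estimates for interface problems with $\beta^+=\beta^-$ and prescribed jumps are in [17]. We know of no earlier pointwise quasi-optimality theorem that is uniform in the contrast.

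### 1.3 New results

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $\Omega$, $\Gamma$, $m$ and the mesh-regularity constants. We write $A\simeq B$ if the bound holds in both directions. Throughout, $h\le h_0$, where $h_0$ has the same dependence. **Neither $C$ nor $h_0$ depends on $\beta^\pm$ or on how $\Gamma$ cuts the elements.**

The norm of $L^p(D\cap\Omega)$ is $\|\cdot\|_{p,D}$. We omit $p$ if $p=2$, and $D$ if $D=\Omega$. Higher derivatives and the norms $\|\cdot\|_{W^{k,p}}$, $\|\cdot\|_{H^k}$ are taken piecewise on $\Omega^\pm$.

A weight $\mu$, equal to a constant $\mu^\pm>0$ on $\Omega^\pm$, is *admissible* if
$$\rho\mu^+\le\mu^-\le\mu^+. \tag{1}$$
The dual weight $\mu^*=\beta/\mu$ is then admissible too. The choices $\mu=1$, $\beta^{1/2}$ and $\beta$ measure the gradient, the energy and the flux.

**Theorem 1.** The space $V_h\subset H^1_0(\Omega)\cap W^{1,\infty}(\Omega)$ constructed in Section 3 has the following properties.

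**(a) Structure.** Every $v\in V_h$ satisfies (J) at every point of $\Gamma$. The values at the interior Lagrange nodes are unisolvent. The nodal basis function $\Phi_y$ is supported within distance $7h$ of $y$, and $\Phi_y=N_y$ if $\operatorname{dist}(y,\Gamma)>4h$.

**(b) Quasi-optimality.** Let $u_h\in V_h$ satisfy $a(u_h,v)=\int fv$ for all $v\in V_h$. For every admissible $\mu$ and $p\in\{2,\infty\}$,
$$\|\mu\nabla(u-u_h)\|_p\lesssim\inf_{v\in V_h}\|\mu\nabla(u-v)\|_p .$$

**(c) Rates.** For the same $\mu$ and $p$, and $1\le k\le m$,
$$\|\mu\nabla(u-u_h)\|_p\lesssim h^k\|\mu\nabla u\|_{W^{k,p}},$$
$$\|u-u_h\|\lesssim h^{k+1}\|\nabla u\|_{H^k},\qquad \|u-u_h\|_\infty\lesssim h^{k+1}|\log h|\,\|\nabla u\|_{W^{k,\infty}} .$$

**(d) Linear algebra.** Let $\mathbf A$ be the nodal stiffness matrix and $\mathbf D$ its diagonal. Let $\nu$ be the number of components of $\Omega^+$ that do not touch $\partial\Omega$. All eigenvalues of $\mathbf D^{-1}\mathbf A$ are $\lesssim1$, and all but at most $\nu$ of them are $\gtrsim h^2$. Moreover, $\operatorname{cond}(\mathbf{BA})\lesssim1$ for an explicit preconditioner $\mathbf B$. It consists of $\mathbf D^{-1}$ and one standard lowest-order solve on the same mesh.

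No smoothness of $f$ across $\Gamma$ is needed. Suppose that $f$ is piecewise smooth and vanishes near $\partial\Omega$, which excludes corner singularities. Then (c), estimate (13) below and the Sobolev embedding give
$$\|\beta\nabla u-\beta\nabla u_h\|_{\infty}\lesssim h^m\|f\|_{H^{m+d-1}} .$$
In particular, the discrete normal flux is single-valued on $\Gamma$ and converges there uniformly at the optimal rate, whatever the contrast.

The next theorem shows that the supports must be enlarged.

**Theorem 2.** Let $\Omega=(0,1)^2$ carry uniform square grids. Let $\beta^+\ne\beta^-$, and let $\Gamma$ contain a straight segment of slope $2$. There are $c>0$ and finitely many piecewise smooth solutions $u_i$ with the following property. For all small $h$, and every space $W_h=\operatorname{span}\{\varphi_y:y\in\mathcal N\}\subset H^1(\Omega)$ with $\operatorname{supp}\varphi_y\subset\operatorname{supp}N_y$,
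$$\max_i\inf_{w\in W_h}\big(h^{-1}\|u_i-w\|+\|\nabla(u_i-w)\|\big)\ge c\,h^{\lfloor m/2\rfloor+1/2}.$$

For every $m\ge1$ this exponent is smaller than the exponent $m$ attained by $V_h$.

**Theorem 3.** Use a Cartesian grid and the product partition of unity of Section 3. Suppose that $u^\pm$ extends to the $R$-neighbourhood of $\Omega^\pm$, $R\le1$, with $|\partial^\gamma u^\pm|\le A^\pm|\gamma|!\,R^{-|\gamma|}$ for $|\gamma|\ge1$. There are $C$ and $h_1$, depending only on $\Omega$, $\Gamma$ and the aspect ratio of the grid, such that for $h\le\min(h_1,R/C)$ and all $m\ge1$,
$$\|\beta^{1/2}\nabla(u-u_h)\|\le h^{-1}(Ch/R)^{m+1}\big(\sqrt{\beta^+}A^++\sqrt{\beta^-}A^-\big).$$

**Borrowed ideas.** Extrapolation from uncut elements comes from web-splines and aggregated elements [19, 20]. Gluing local reconstructions without new unknowns appears in [16], and flat-top partitions of unity appear in [21]. The correction $s-\eta\,\partial_ns$ is Rvachev's device for Neumann conditions [22]. The function $\lambda$ below is one of the explicit shape functions of [1].

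The analysis uses Scott–Zhang functionals [23], extension from the high-coefficient phase as in [14], localization in the manner of Schatz and Wahlbin [24], and the auxiliary space method [25].

The main new ingredient is a space carrying a single local projection that is stable for all admissible weights at once.

## 2. Preliminaries

Let $\eta$ be the signed distance to $\Gamma$, positive in $\Omega^+$. Put $n=\nabla\eta$, and let $\pi(x)=x-\eta(x)n(x)$ be the closest-point map. Fix $r_1\le1$ so small that:

- $\eta$ is smooth on the tube $\{|\eta|\le10r_1\}$, and this tube misses $\partial\Omega$;
- for $x\in\Gamma$ and $r\le2r_1$, each half ball $B(x,r)\cap\Omega^\pm$ is star-shaped with respect to a ball of radius $r/4$.

The scaled Poincaré, trace, Sobolev and Bramble–Hilbert inequalities then hold uniformly on these half balls [26].

**Lemma 1.** Let $x\in\overline\Omega$ and $r\le r_1$. There is a set $S\subset\Omega\cap B(x,3r)$, with $|S|\gtrsim r^d$, on which every admissible $\mu$ is constant and at least $\sup_{B(x,r)}\mu$. The mean $\bar v_{x,r}$ of $v\in H^1(\Omega)$ over $S$ satisfies
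$$\|\mu(v-\bar v_{x,r})\|_{B(x,r)}\lesssim r\|\mu\nabla v\|_{B(x,3r)}. \tag{2}$$

*Proof.* If $B(x,r)$ misses $\Gamma$, take $S=\Omega\cap B(x,r)$. Otherwise choose $x'\in\Gamma\cap B(x,r)$, and put $B'=B(x',2r)$ and $S=B'\cap\Omega^+$. Apply Poincaré's inequality on $S$ with the factor $\mu^+$, and on $B'$ with the factor $\mu^-\le\mu$. ∎

For $v\in H_0^1(\Omega)$, define $c_{x,r}(v)=0$ if $B(x,r)$ meets $\partial\Omega$, and $c_{x,r}(v)=\bar v_{x,r}$ otherwise. By Friedrichs' inequality, (2) also holds with $c_{x,r}(v)$ in place of $\bar v_{x,r}$.

**Cutoffs.** For $r\le r_1$ there is a smooth $\omega$, equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$, such that
$$|\nabla^j\omega|\le C_jr^{-j},\qquad \partial_n\omega=0\ \text{ on }\Gamma. \tag{3}$$
To obtain it, take a standard cutoff $\omega_0$. If $B(x,2r)$ meets $\Gamma$, replace $\omega_0$ by $\omega_0-\eta\,n\cdot\nabla\omega_0$. The same construction works for any fixed ratio of radii.

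## 3. The space

Call a closed element *cut* if it meets $\Gamma$. Let $\mathcal N_\Gamma$ be the set of nodes of cut elements. The union of the cut elements contains a neighbourhood of $\Gamma$.

**Step 1: matching two functions.** For smooth $P^+$ and $P^-$, define near $\Gamma$
$$J(P^+,P^-)=\begin{cases}P^++\eta\,\big(\rho\,\partial_nP^--\partial_nP^+\big)\circ\pi&\text{in }\Omega^+,\\[2pt] P^-+(P^+-P^-)\circ\pi&\text{in }\Omega^-.\end{cases} \tag{4}$$
From both sides, the trace is $P^+|_\Gamma$ and the normal flux is $\beta^-\partial_nP^-$. Hence $J(P^+,P^-)$ satisfies (J). It takes the trace from the high-coefficient side and the flux from the low-coefficient side.

The function $\lambda$, equal to $\rho\eta$ in $\Omega^+$ and to $\eta$ in $\Omega^-$, also satisfies (J).

**Step 2: a partition of unity.** Choose $\delta\in(0,1)$ with $\delta\simeq1$, and functions $s_z\in C^2(\mathbb R^d)$, $z\in\mathcal N_\Gamma$, such that:

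- (S1) $\operatorname{supp}s_z\subset B(z,2h)$, and $|\nabla^js_z|\lesssim h^{-j}$ for $j\le2$;
- (S2) $s_z=1$ on $B(z,\delta h)$, and $s_z=0$ on $B(y,\delta h)$ for all $y\in\mathcal N\setminus\{z\}$;
- (S3) $\sum_zs_z=1$ on every cut element.

On a Cartesian grid with side lengths $h_i$, take the products $s_z(x)=\prod_is\big(m(x_i-z_i)/h_i\big)$. Here $s$ is a fixed even $C^2$ piecewise polynomial with $s=1$ on $[0,\frac13]$, $s=0$ on $[\frac23,\infty)$, and $s(t)+s(1-t)=1$ on $[0,1]$.

On a simplicial mesh, choose $\delta$ so that the balls $B(y,2\delta h)$ are disjoint and each meets only elements containing its centre. Let $b_y$ be a standard bump, equal to $1$ on $B(y,\delta h)$ and supported in $B(y,2\delta h)$. Let $t_z$ be a bump equal to $1$ on $B(z,h)$ and supported in $B(z,2h)$. Order $\mathcal N_\Gamma$ arbitrarily and take
$$s_z=b_z+\Big(1-\sum_{y\in\mathcal N}b_y\Big)\,t_z\prod_{z'<z}(1-t_{z'}).$$

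Now set
$$\vartheta_z=s_z-\eta\,n\cdot\nabla s_z,\qquad \chi=\sum_{z\in\mathcal N_\Gamma}\vartheta_z .$$
The functions $\vartheta_z$ are $C^1$, are supported in $B(z,2h)$, and satisfy (S2) and (S3). In addition, $|\vartheta_z|+h|\nabla\vartheta_z|\lesssim1$ and $\partial_n\vartheta_z=0$ on $\Gamma$.

**Step 3: local functions.** For $z\in\mathcal N_\Gamma$, choose an element $K_z^\pm$ containing $\pi(z)\pm3h\,n(z)$. It lies in $\Omega^\pm$, within distance $5h$ of $z$, and has no node in $\mathcal N_\Gamma$. Assign to $z$ a *side* and a function $\psi_z$:
$$\begin{cases}\text{side }-,\quad\psi_z=\lambda/h&\text{if }\eta(z)<-\tfrac12\delta\sqrt\rho\,h,\\ \text{side }+,\quad\psi_z=1&\text{otherwise.}\end{cases} \tag{5}$$
The side of a node $y\notin\mathcal N_\Gamma$ is that of the phase containing it.

The free coefficients are numbers $U_y$ for $y\notin\mathcal N_\Gamma$ and $\alpha_z$ for $z\in\mathcal N_\Gamma$. Let $P_z^\pm\in\mathcal P$ interpolate the values $U_y$ on $K_z^\pm$. For $z\in\mathcal N_\Gamma$, put
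$$J_z=J(P_z^+,P_z^-),\qquad v_z=J_z+\alpha_z\psi_z,\qquad U_z=v_z(z).$$

**Step 4: gluing.** With $LU=\sum_{y\in\mathcal N}U_yN_y$, define
$$v=(1-\chi)\,LU+\sum_{z\in\mathcal N_\Gamma}\vartheta_zv_z. \tag{6}$$
Let $\widetilde V_h$ be the space of all such $v$, and let $V_h=\widetilde V_h\cap H^1_0(\Omega)$. The choice $U_y=1$, $\alpha_z=0$ shows that $1\in\widetilde V_h$.

*Proof of Theorem 1(a).* The function (6) is Lipschitz. Near $\Gamma$ it equals $\sum\vartheta_zv_z$. Each term satisfies (J), because $v_z$ does and $\partial_n\vartheta_z=0$. By (S2),
$$v=v_z\ \text{ on }B(z,\delta h)\quad(z\in\mathcal N_\Gamma),\qquad v=LU\ \text{ on }B(y,\delta h)\quad(y\notin\mathcal N_\Gamma). \tag{7}$$
Thus $v(y)=U_y$ at every node. Since $\psi_z(z)\neq0$, arbitrary nodal values correspond to exactly one set of coefficients, given by $\alpha_z=(U_z-J_z(z))/\psi_z(z)$.

Outside $\{|\eta|\le3h\}$ we have $v=LU$. So $v\in V_h$ exactly when its boundary nodal values vanish. The statements about $\Phi_y$ follow from (S1) and the position of $K_z^\pm$, on which $|\eta|\le4h$. ∎

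## 4. One projection for all weights

For each element $K$, fix $x_K\in K$ and put $D_K=B(x_K,150h)$.

**Proposition 2.** There is a linear projection $\Pi$ of $H^1(\Omega)$ onto $\widetilde V_h$, mapping $H_0^1(\Omega)$ into $V_h$, such that for every admissible $\mu$,
$$\|\mu\nabla\Pi w\|_{\infty,K}\lesssim h^{-d/2}\|\mu\nabla w\|_{B(x_K,42h)}. \tag{8}$$
If $w$ satisfies (J) and is piecewise $W^{k+1,p}$, with $1\le k\le m$ and $p\in\{2,\infty\}$, then
$$\|\mu\nabla(w-\Pi w)\|_{p,K}\lesssim h^k\|\mu\nabla w\|_{W^{k,p}(D_K)}. \tag{9}$$

By bounded overlap, (8) gives $\|\mu\nabla\Pi w\|_p\lesssim\|\mu\nabla w\|_p$ for $p=2,\infty$.

*Proof.* Write $\gamma_y$ for the free coefficient at $y$, and $\mu_y$ for the value of $\mu$ on the side of $y$.

*The coefficients control the function.* On $B(z,5h)$, the polynomials $P_z^\pm$ and their scaled derivatives are bounded by their nodal values on $K_z^\pm$. In (4), $P^-$ enters the $+$ side only with the factor $\rho$, and $\rho\mu^+\le\mu^-$. The polynomial $P^+$ enters the $-$ side, where $\mu^-\le\mu^+$. Hence, on $B(z,2h)$,
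$$|\mu J_z|+h|\mu\nabla J_z|\lesssim\max_{y\in\mathcal N\cap(K_z^+\cup K_z^-)}\mu_y|\gamma_y|.$$
Similarly, (1) and (5) give $|\mu\psi_z|+h|\mu\nabla\psi_z|\lesssim\mu_z$ there.

The term $(1-\chi)LU$ vanishes on cut elements. On an uncut element $\mu$ is constant, and the two bounds above control $\mu(z)U_z$ at its nodes $z\in\mathcal N_\Gamma$. Therefore
$$|\mu v|(x)+h|\mu\nabla v|(x)\lesssim\max_{|y-x|\le7h}\mu_y|\gamma_y|. \tag{10}$$

*The function controls the coefficients.* For an interior node $y\notin\mathcal N_\Gamma$, let $O_y$ be the intersection of $B(y,\delta h)$ with an element containing $y$. This element is uncut. For a boundary node, let $O_y$ be a boundary face containing $y$. In both cases, let $\gamma_y(w)$ be the value at $y$ of the $L^2(O_y)$ projection of $w$ onto $\mathcal P|_{O_y}$. Form the functions $J_z$ from these values.

For $z\in\mathcal N_\Gamma$, let $O_z$ be the part of $B(z,\delta h)$ lying on the side assigned to $z$. By (5), it contains the ball of radius $\delta h/4$ centred at $z\pm\frac34\delta h\,n(z)$. On that ball $|\psi_z|\gtrsim1$. Define
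$$\gamma_z(w)=\frac{\int_{O_z}(w-J_z)\psi_z}{\int_{O_z}\psi_z^2}.$$
Scaling, and the above bound for $J_z$, give for every node
$$\mu_y|\gamma_y(w)|\lesssim h^{-d/2}\big(\|\mu w\|_{B(y,6h)}+h\|\mu\nabla w\|_{B(y,6h)}\big). \tag{11}$$
The gradient term is needed only at boundary nodes.

Let $\Pi w$ be the function with coefficients $\gamma_y(w)$. By (7), $\Pi$ is a projection onto $\widetilde V_h$. It preserves constants and zero boundary values. Applying (10) and (11) to $w-\bar w_{x_K,14h}$, and then using (2), proves (8).

*Approximation.* Put $B_0=B(x_K,42h)$. By (8) and the projection property, it suffices to find $v\in\widetilde V_h$ with $\|\mu\nabla(w-v)\|_{p,B_0}$ bounded by the right side of (9).

Suppose first that $\operatorname{dist}(x_K,\Gamma)>46h$. Then every polynomial in $P_k$ agrees on $\Omega\cap B_0$ with a member of $\widetilde V_h$, and the Bramble–Hilbert lemma applies.

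Otherwise put $B=B(\pi x_K,100h)\subset D_K$ and $B^\pm=B\cap\Omega^\pm$. For small $h$, the ball $B$ contains both $B(x_K,43h)$ and its image under $\pi$. Set
$$A^\pm=h^{-d/p}\|\nabla w\|_{W^{k,p}(B^\pm)}.$$
Choose $Q^\pm\in P_k$ with
$$\|\nabla^j(w-Q^\pm)\|_{p,B^\pm}\lesssim h^{k+1-j+d/p}A^\pm\qquad(0\le j\le k+1).$$
By equivalence of norms on polynomials, $|\nabla^jQ^\pm|\lesssim A^\pm$ on $B$ for all $j\ge1$.

On $\Gamma\cap B$, consider the defects
$$g_0=Q^+-Q^-,\qquad g_1=\rho\,\partial_nQ^--\partial_nQ^+,$$
and put $A_0=A^++A^-$ and $A_1=A^++\rho A^-$. For $i=0,1$ we have
$$h^{-(d-1)/p}\|g_i\|_{L^p(\Gamma\cap B)}\lesssim h^{k+1-i}A_i,\qquad |\nabla_\Gamma^{k+1-i}g_i|\lesssim A_i.$$
The first bound follows from (J) for $w$ and the trace inequality. The second follows from the chain rule. For $l\ge1$, the scaled interpolation inequality on $\Gamma\cap B$ reads
$$\sup\big(|g|+h|\nabla_\Gamma g|\big)\lesssim h^{-(d-1)/p}\|g\|_{L^p}+h^l\sup|\nabla_\Gamma^lg| .$$
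Taking $l=k+1-i$ yields $|g_i|+h|\nabla_\Gamma g_i|\lesssim h^{k+1-i}A_i$.

Let $Q=Q^\pm$ on $\Omega^\pm$, and let $G=J(Q^+,Q^-)$. Then $G-Q$ equals $\eta\,(g_1\circ\pi)$ in $\Omega^+$ and $g_0\circ\pi$ in $\Omega^-$. By (1), on $B(x_K,43h)$,
$$|\mu(G-Q)|+h|\mu\nabla(G-Q)|\lesssim h^{k+1}(\mu^+A^++\mu^-A^-).$$

Take $v$ with $U_y=Q(y)$ for $y\notin\mathcal N_\Gamma$ and all $\alpha_z=0$. Then every $v_z$ equals $G$, and
$$v-Q=\chi(G-Q)+(1-\chi)(LU-Q).$$
The last term vanishes on cut elements. On an uncut element $K'$,
$$LU-Q=\sum_{z\in\mathcal N_\Gamma\cap K'}(G-Q)(z)N_z.$$
Hence $|\mu\nabla(v-Q)|\lesssim h^k(\mu^+A^++\mu^-A^-)$ on $B_0$. Together with the bound for $w-Q$, this proves (9). ∎

## 5. Stability and regularity uniformly in the contrast

**Lemma 3.** Let $X=V_h$ or $X=H^1_0(\Omega)$. For every admissible $\mu$ and every $v\in X$,
$$\|\mu\nabla v\|\lesssim\sup_{0\ne w\in X}\frac{a(v,w)}{\|\mu^*\nabla w\|}.$$

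*Proof.* If $X=H_0^1(\Omega)$, read $\Pi$ as the identity in what follows.

The best constant is the norm of the inverse of the bijection $(X,\|\mu\nabla\cdot\|)\to(X,\|\mu^*\nabla\cdot\|)'$ induced by $a$. Exchanging $\mu$ and $\mu^*$ replaces this map by its adjoint, so it does not change the constant. We may therefore assume that $\kappa=\mu/\mu^*=\mu^2/\beta$ satisfies $\kappa^+\ge\kappa^-$.

Put $t^\pm=\mu^\pm\|\nabla v\|_{\Omega^\pm}$ and $w_0=\kappa^-v$. By (1), $\kappa^-\ge\rho\kappa^+$. Thus
$$\|\mu^*\nabla w_0\|\le\|\mu\nabla v\|,\qquad a(v,w_0)\ge(t^-)^2+\rho\,(t^+)^2.$$
This proves the lemma when $\rho$ is bounded below.

For small $\rho$, choose $\tilde v\in H^1_0(\Omega)$ with $\nabla\tilde v=\nabla v$ on $\Omega^+$ and $\|\nabla\tilde v\|\lesssim\|\nabla v\|_{\Omega^+}$. To construct it, subtract the mean of $v$ on each component of $\Omega^+$ that does not touch $\partial\Omega$. Then extend across $\Gamma$ into a fixed thin collar.

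Let $w_1=\kappa^+\Pi\tilde v$. Stability of $\Pi$ for the weight $1$ gives $\mu^+\|\nabla\Pi\tilde v\|\lesssim t^+$, and hence $\|\mu^*\nabla w_1\|\lesssim t^+$.

Next, $v-\Pi\tilde v=\Pi(v-\tilde v)$, and $\nabla(v-\tilde v)=0$ on $\Omega^+$. So stability of $\Pi$ for the weight $\beta$ gives
$$\mu^+\|\nabla(v-\Pi\tilde v)\|_{\Omega^+}\lesssim\rho\mu^+\|\nabla(v-\tilde v)\|_{\Omega^-}\lesssim t^-+\rho t^+ .$$
Consequently,
$$a(v,w_1)=(\mu^+)^2\int_{\Omega^+}\nabla v\cdot\nabla\Pi\tilde v+\rho(\mu^+)^2\int_{\Omega^-}\nabla v\cdot\nabla\Pi\tilde v\ \ge\ (1-C\rho)(t^+)^2-Ct^+t^- .$$
If $C\rho\le\frac14$, take $w=w_1+(C^2+1)w_0$. Then $a(v,w)\ge\frac12\|\mu\nabla v\|^2$ and $\|\mu^*\nabla w\|\lesssim\|\mu\nabla v\|$. ∎

Global regularity estimates that are explicit in the contrast are known; see [10]. We need a local version for all admissible weights.

**Lemma 4.** Let $x\in\overline\Omega$, $r\le\operatorname{diam}\Omega$ and $k\ge1$. Suppose that $w\in H^1_0(\Omega)$ satisfies $-\nabla\cdot(\beta\nabla w)=\mu^*g$ in $\Omega\cap B(x,2r)$. If $k\ge2$, assume that $g$ vanishes near $\partial\Omega$. Then, with a constant that also depends on $k$,
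$$\sum_{j=1}^kr^j\|\mu\nabla^{j+1}w\|_{B(x,r)}\lesssim\|\mu\nabla w\|_{B(x,2r)}+\sum_{j=0}^{k-1}r^{j+1}\|\nabla^jg\|_{B(x,2r)} .$$
In particular, if $g=0$, then
$$\|\mu\nabla w\|_{\infty,B(x,r)}\lesssim r^{-d/2}\|\mu\nabla w\|_{B(x,2r)}. \tag{12}$$

*Proof.* By a covering argument, it suffices to treat small balls that either miss $\Gamma$ or are centred on $\Gamma$. In the first case the claim is the interior estimate for the Laplacian, after odd reflection across faces of the box if necessary.

In the second case, $w$ is locally piecewise $H^{k+1}$ up to $\Gamma$ whenever $g$ is piecewise $H^{k-1}$ [27, Theorem 4.20]. Only the uniformity of the constant is at issue.

For a constant $c$, the function $W=\mu(w-c)$ satisfies $-\Delta W^\pm=g$ and
$$W^-=\sigma W^+,\qquad\partial_nW^+=\tau\,\partial_nW^-\qquad\text{on }\Gamma,$$
where $\sigma=\mu^-/\mu^+$ and $\tau=\rho/\sigma$ both lie in $(0,1]$. We claim that every piecewise $H^{k+1}$ function $Y$ that satisfies these two conditions, and is supported in a sufficiently thin tube $\{|\eta|<\varepsilon\}$, obeys
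$$\|Y\|_{H^{k+1}}\lesssim\|\Delta Y\|_{H^{k-1}}+\|Y\|_{H^k}.$$

To see this, work on the fixed smooth set $T=\{0<\eta<r_1\}$ and put $Z(x)=Y^-(x-2\eta n)$. The function $Z-\sigma Y^+$ has zero Dirichlet data on $\partial T$. The function $Y^++\tau Z$ has zero Neumann data. By the standard Dirichlet and Neumann estimates for the Laplacian, both satisfy the claimed inequality on $T$.

The linear map from $(Y^+,Z)$ to these two functions has entries of modulus at most $1$ and determinant of modulus $1+\sigma\tau\ge1$. Its inverse is therefore uniformly bounded. The Jacobian of the reflection $x\mapsto x-2\eta n$ is orthogonal on $\Gamma$, so
$$\|\Delta Z\|_{H^{k-1}(T)}\lesssim\|\Delta Y\|_{H^{k-1}}+\varepsilon\|Y\|_{H^{k+1}}+\|Y\|_{H^k}.$$
For $\varepsilon$ small, independently of $\sigma$ and $\tau$, the middle term can be absorbed. This proves the claim.

Multiplication by a cutoff satisfying (3) preserves both interface conditions. Apply the claim to $\omega W$ on nested balls, for the orders $1,\dots,k$ in turn. Choose $c$ by Lemma 1 to bound the remaining term $r^{-1}\|W\|$. This gives the main estimate. Finally, (12) follows by taking $k>d/2$ and using the Sobolev embedding. ∎

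For $\mu=\beta$, Lemma 3 gives $\|\beta\nabla u\|\lesssim\|f\|$. Lemma 4 then gives
$$\|\beta\nabla u\|_{H^k}\lesssim\|f\|_{H^{k-1}}\qquad\text{if $k=1$, or if $f$ vanishes near $\partial\Omega$.} \tag{13}$$

*Proof of the $L^2$ statements in Theorem 1(b), (c).* Put $e=u-u_h$. For $v,w\in V_h$,
$$a(u_h-v,w)=a(u-v,w)\le\|\mu\nabla(u-v)\|\,\|\mu^*\nabla w\|.$$
Lemma 3 gives (b) for $p=2$, and (9) gives the rate.

Next, let $\zeta$ solve the interface problem with right side $e$. By (9) and (13),
$$\|e\|^2=a(e,\zeta-\Pi\zeta)\le\|\nabla e\|\,\|\beta\nabla(\zeta-\Pi\zeta)\|\lesssim h\|\nabla e\|\,\|e\|.$$
Hence $\|e\|\lesssim h\|\nabla e\|$, and the gradient estimate with $\mu=1$ completes the proof. ∎

## 6. Pointwise estimates

In this section $x\in\overline\Omega$ and $C_1h\le r\le r_1/3$, where $C_1=900$. Thus each ball $D_K'=B(x_K,450h)$ has diameter at most $r$. All implied constants are independent of $x$ and $r$. We write
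$$B_j=B(x,jr),\qquad c(\cdot)=c_{x,3r}(\cdot),\qquad M_r=\sup_{x'\in\overline\Omega}r^{-d/2}\|\mu\nabla e\|_{B(x',r)} .$$
By covering, $\|\mu\nabla e\|_{B(x,R)}\lesssim R^{d/2}M_r$ for all $R\ge r$.

**Lemma 5.** $\ \|\mu(e-c(e))\|_{B_3}\lesssim h\,r^{d/2}M_r$.

*Proof.* Let $g$ be supported in $B_3$, with $\|g\|=1$, and put $\ell(v)=\int\mu\,(v-c(v))\,g$. By (2),
$$|\ell(v)|\lesssim r\|\mu\nabla v\|_{B_9}.$$
By the properties of $S$ in Lemma 1, we can also write $\ell(v)=\int\mu v\tilde g$, where $\tilde g$ is supported in $B_9$ and $\|\tilde g\|\lesssim1$.

Let $\zeta\in H_0^1(\Omega)$ solve $a(v,\zeta)=\ell(v)$ for all $v\in H^1_0(\Omega)$. Lemmas 3 and 4, with the weight $\mu^*$, give $\|\mu^*\nabla\zeta\|_{H^1}\lesssim1$.

We next show that $\zeta$ decays. Let $R\ge18r$, and let $G$ be an $L^2$ vector field supported in $\Omega\setminus B(x,R)$. Let $\varphi\in H_0^1(\Omega)$ solve $a(\varphi,v)=\int\mu^*G\cdot\nabla v$ for all $v$. Lemma 3 gives $\|\mu\nabla\varphi\|\lesssim\|G\|$. Applying (12) in $B(x,R)$, we obtain
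$$\int\mu^*G\cdot\nabla\zeta=\ell(\varphi)\lesssim r^{1+d/2}\|\mu\nabla\varphi\|_{\infty,B_9}\lesssim r\,(r/R)^{d/2}\|G\| .$$
Hence $\|\mu^*\nabla\zeta\|_{\Omega\setminus B(x,R)}\lesssim r(r/R)^{d/2}$. Lemma 4, on balls of radius $R/2$, now gives
$$\|\mu^*\nabla\zeta\|_{H^1(\Omega\setminus B(x,2R))}\lesssim(r/R)^{d/2+1}.$$

Group the elements as follows. Group $0$ has $|x_K-x|<2r$, and group $j\ge1$ has $2^jr\le|x_K-x|<2^{j+1}r$. By (9) and the two bounds on $\zeta$, the $L^2$ norm of $\mu^*\nabla(\zeta-\Pi\zeta)$ over group $j$ is $\lesssim h\,2^{-j(d/2+1)}$. Galerkin orthogonality then gives
$$\ell(e)=a(e,\zeta-\Pi\zeta)\lesssim\sum_{j\ge0}(2^jr)^{d/2}M_r\cdot h\,2^{-j(d/2+1)}\lesssim h\,r^{d/2}M_r .$$
Taking the supremum over $g$ proves the lemma. ∎

**Lemma 6.** Let $\omega$ be the cutoff (3), and let $w\in H^1(\Omega)$. Then $\nabla(I-\Pi)(\omega w)$ vanishes outside $B_3$. For every admissible $\mu$,
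$$\|\mu\nabla(I-\Pi)(\omega w)\|\lesssim\|\mu\nabla(I-\Pi)w\|_{B_3}+\frac hr\Big(\|\mu\nabla w\|_{B_3}+\frac1r\|\mu w\|_{B_3}\Big).$$

*Proof.* By (8), only elements for which $D_K$ meets $B_2$ contribute. For these elements, $D_K'\subset B_3$. Put $\omega_K=\omega(x_K)$ and $w_K=\bar w_{x_K,150h}$, and write
$$\omega w=\omega_Kw+(\omega-\omega_K)(w-w_K)+w_K(\omega-\omega_K).$$
We apply $I-\Pi$ to each term and estimate on $K$.

The first term contributes $\lesssim\|\mu\nabla(I-\Pi)w\|_K$. By (8) and (2), the second contributes $\lesssim(h/r)\|\mu\nabla w\|_{D'_K}$.

Since $\omega$ satisfies (J), we may use (9) with $k=1$ for the third term. Its contribution is
$$\lesssim h\,r^{-2}\,h^{d/2}|w_K|\sup_{D_K}\mu\ \lesssim\ h\,r^{-2}\|\mu w\|_{D_K'},$$
where the last step uses the properties of $S$ in Lemma 1. Summing the squares over $K$ proves the lemma. ∎

*Proof of Theorem 1(b) for $p=\infty$.* Let $E=\inf_{v\in V_h}\|\mu\nabla(u-v)\|_\infty$, and assume that it is finite. For $v\in V_h$ we have $(I-\Pi)e=(I-\Pi)(u-v)$. Hence
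$$\|\mu\nabla(I-\Pi)e\|_\infty\lesssim E .$$
Put $e'=e-c(e)$. By the definition of $c$, we have $\omega e'\in H^1_0(\Omega)$. Lemmas 5 and 6 give
$$\|\mu\nabla(I-\Pi)(\omega e')\|\lesssim r^{d/2}\Big(E+\frac hrM_r\Big). \tag{14}$$

Let $w\in V_h$ and $w'=w-c(w)$, so that $\omega w'\in H_0^1(\Omega)$. Integrate by parts in each phase. No interface terms arise, because $\partial_n\omega=0$. We obtain
$$a(\omega e',w)=a(e,\omega w')+\int_\Omega\beta e'\,\big(2\nabla\omega\cdot\nabla w+w'\Delta\omega\big).$$
By Galerkin orthogonality, the first term equals $a(e,(I-\Pi)(\omega w'))$. We have $(I-\Pi)w'=0$, and (2) gives $\|\mu^*w'\|_{B_3}\lesssim r\|\mu^*\nabla w\|$. Apply Lemma 6 with the weight $\mu^*$, and then Lemma 5:
$$|a(\omega e',w)|\lesssim\Big(\frac hr\|\mu\nabla e\|_{B_3}+\frac1r\|\mu e'\|_{B_3}\Big)\|\mu^*\nabla w\|\lesssim\frac hr\,r^{d/2}M_r\,\|\mu^*\nabla w\|. \tag{15}$$

Now apply Lemma 3 to $\Pi(\omega e')\in V_h$. With (14) and (15), it gives
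$$\|\mu\nabla e\|_{B_1}\le\|\mu\nabla(\omega e')\|\lesssim r^{d/2}\Big(E+\frac hrM_r\Big).$$
Taking the supremum over $x$ yields $M_r\le C\big(E+(h/r)M_r\big)$, with $C$ independent of $r$. Choose $r=\max(C_1,2C)\,h$, which is allowed for small $h_0$. Since $M_r$ is finite, we get $M_r\lesssim E$.

Finally, (8) and $r\simeq h$ give
$$\|\mu\nabla e\|_\infty\le\|\mu\nabla(I-\Pi)e\|_\infty+\|\mu\nabla\Pi e\|_\infty\lesssim E+M_r\lesssim E .\qquad∎$$

*Proof of the $L^\infty$ statements in Theorem 1(c).* The weighted gradient rate follows from (b) and (9).

For the function values, take $\mu=1$ and the radii $R_j=2^jC_1h\le r_1/3$. Put $c_j=c_{x,3R_j}(e)$. Lemma 5 gives
$$R_j^{-d/2}\|e-c_j\|_{B(x,3R_j)}\lesssim h\|\nabla e\|_\infty.$$
Hence $|e(x)-c_0|$ and all the differences $|c_j-c_{j+1}|$ are $\lesssim h\|\nabla e\|_\infty$. The last $c_j$ obeys the same bound, because its radius is $\simeq1$ and $\|e\|\lesssim h\|\nabla e\|$. There are $O(|\log h|)$ radii, so
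$$\|e\|_\infty\lesssim h|\log h|\,\|\nabla e\|_\infty .\qquad∎$$

## 7. Proof of Theorem 1(d)

**Stability of the nodal basis.** Let $v\in V_h$ have nodal vector $U$. Its boundary coefficients vanish, so (10) and (11) with $\mu=\beta^{1/2}$ give
$$h^2a(v,v)\lesssim\|\beta^{1/2}v\|^2\simeq h^d\sum_y\beta_y\gamma_y^2 .$$
Define $q_y=\beta_y$ for $y\notin\mathcal N_\Gamma$, and $q_z=\beta_z/\psi_z(z)^2$ for $z\in\mathcal N_\Gamma$. Then $\beta_z\alpha_z^2=q_z(U_z-J_z(z))^2$.

The threshold in (5) ensures that, for both types of node,
$$q_z\lesssim\beta^+,\qquad q_z\,\lambda(z)^2/h^2\le\beta^-.$$
Also, (4) shows that
$$|J_z(z)|\lesssim\max_{y\in K_z^+}|U_y|+\frac{|\lambda(z)|}h\max_{y\in K_z^-}|U_y| .$$
Therefore $\sum_zq_zJ_z(z)^2\lesssim\sum_{y\notin\mathcal N_\Gamma}\beta_yU_y^2$. It follows that
$$\|\beta^{1/2}v\|^2\simeq h^d\sum_yq_yU_y^2.$$

Because $\Phi_y$ has support of diameter $O(h)$, we have $\|\beta^{1/2}\Phi_y\|^2\lesssim h^2a(\Phi_y,\Phi_y)$. Away from $\Gamma$ this is Friedrichs' inequality. Near $\Gamma$, use Friedrichs' inequality with the factor $\beta^-$. For the $\beta^+$ part, use Poincaré's inequality on a half ball of radius $\simeq h$, chosen so large that $\Phi_y$ vanishes on a fixed fraction of it.

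Thus $\mathbf D_{yy}\simeq h^{d-2}q_y$, and
$$a(v,v)\lesssim U^T\mathbf DU\simeq h^{-2}\|\beta^{1/2}v\|^2. \tag{16}$$

**Eigenvalues.** The upper bound is contained in (16). Suppose that $v$ has mean zero on each of the $\nu$ components of $\Omega^+$ that do not touch $\partial\Omega$. Then the Poincaré and Friedrichs inequalities give $\|\beta^{1/2}v\|^2\lesssim a(v,v)$. The lower bound follows from (16) and the Courant–Fischer principle.

**The preconditioner.** Let $S_h\subset H_0^1(\Omega)$ be the standard linear, or multilinear, finite element space. Let $\bar a$ be the form with the elementwise constant coefficient $\bar\beta_K=\operatorname{ess\,sup}_K\beta$, and let $\bar{\mathbf A}$ be its matrix on $S_h$. Let $\mathbf T$ be the sparse matrix of $\Pi:S_h\to V_h$. Define
$$\mathbf B=\mathbf D^{-1}+\mathbf T\bar{\mathbf A}^{-1}\mathbf T^T .$$
The standard identity for additive preconditioners (cf. [25]) reads
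$$U^T\mathbf B^{-1}U=\min\big\{U_0^T\mathbf DU_0+\bar a(w,w):\ v=v_0+\Pi w,\ v_0\in V_h,\ w\in S_h\big\},$$
where $U_0$ is the nodal vector of $v_0$. By (16), (8) and $\beta\le\bar\beta$, this minimum is $\gtrsim a(v,v)$.

For the reverse bound, define $w\in S_h$ by $w(y)=c_{y,2h}(v)$ at each vertex $y$. Given $K$, choose $x\in K$, lying in $\Omega^+$ if possible. Then $\int_{\Omega\cap B(x,h)}\beta\gtrsim\bar\beta_Kh^d$, and $B(x,h)\subset B(y,2h)$ for every vertex $y$ of $K$. So for any two vertices $y,y'$ of $K$, (2) gives
$$\bar\beta_Kh^d|w(y)-w(y')|^2+\|\beta^{1/2}(v-w(y))\|_K^2\lesssim h^2\|\beta^{1/2}\nabla v\|^2_{B(x,7h)} .$$
Summing over $K$ yields
$$\bar a(w,w)+h^{-2}\|\beta^{1/2}(v-w)\|^2\lesssim a(v,v).$$
Take $v_0=\Pi(v-w)$. By (10), (11) and (16), $U_0^T\mathbf DU_0\lesssim a(v,v)$. Hence $U^T\mathbf B^{-1}U\simeq U^T\mathbf AU$. ∎

## 8. Proof of Theorem 2

Here constants may depend on $\beta^\pm$. Let $k=\lfloor m/2\rfloor+1$, so that $2k+1>m+1$. Let $(\xi,\eta)$ be Cartesian coordinates along and across the straight segment. Consider the $2k+1$ functions
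$$\operatorname{Re}(\xi+\mathrm i\eta)^j\quad(0\le j\le k),\qquad \eta^j/\beta\quad(1\le j\le k).$$
They satisfy (J), and their span is invariant under translation in $\xi$.

Multiply them by a fixed cutoff that is even in $\eta$, is supported near an interior point of the segment, and equals $1$ on a small disc about that point. This gives the solutions $u_i$. On the disc their right sides are even smooth across $\Gamma$.

The crossings of the segment with successive horizontal grid lines advance by half a cell. Hence the disc contains at least $c/h$ horizontal edges $F$ that are crossed in their closed middle half. Fix such an edge, with crossing point $(\xi_F,0)$.

If $y\notin F$, then $\varphi_y$ vanishes on one of the two elements adjacent to $F$, so its trace on $F$ is zero. The traces of $W_h$ on $F$ therefore span a space of dimension at most $m+1$.

Along $F$ we have $(\xi-\xi_F,\eta)=t\,(1,\pm2)/\sqrt5$, where $t$ is signed arclength. The integer $\operatorname{Re}(1+2\mathrm i)^j$ is odd, hence nonzero. Since also $\beta^+\neq\beta^-$, the functions
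$$g=\sum_{j=0}^ka_jh^{-j}\operatorname{Re}(\xi-\xi_F+\mathrm i\eta)^j+\sum_{j=1}^kb_jh^{-j}\eta^j/\beta$$
restrict to a space of dimension $2k+1$ on $F$.

We can therefore choose such a $g$ that is orthogonal in $L^2(F)$ to all traces of $W_h$. Normalize it so that the largest of the $|a_j|$, $|b_j|$ equals $1$. By scaling, $\|g\|_{L^2(F)}^2\ge ch$. On $F$ we can write $g=\sum_i\gamma_iu_i$ with $|\gamma_i|\le Ch^{-k}$.

Let $w_i\in W_h$ be arbitrary, and let $K_F$ be the element above $F$. Orthogonality and the trace inequality give
$$ch\le\Big\|\sum_i\gamma_i(u_i-w_i)\Big\|^2_{L^2(F)}\le Ch^{1-2k}\sum_i\big(h^{-2}\|u_i-w_i\|_{K_F}^2+\|\nabla(u_i-w_i)\|_{K_F}^2\big).$$
The elements $K_F$ are distinct. Summing over the edges yields
$$\sum_i\big(h^{-2}\|u_i-w_i\|^2+\|\nabla(u_i-w_i)\|^2\big)\ge c\,h^{2k-1}.$$
Since $k-\frac12=\lfloor m/2\rfloor+\frac12$, the theorem follows. ∎

## 9. Proof of Theorem 3

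Here $C$ is independent of $m$. The construction of Section 3 needs only a purely geometric bound $h\le h_1$. For the product partition of unity, $|\vartheta_z|+h|\nabla\vartheta_z|\le Cm^2$, and at most $2^d$ supports overlap at any point.

Consider the Lagrange polynomials of an element $K$ on the $10h$-neighbourhood of $K$. They and their scaled derivatives $h^j\nabla^j$, $j\le2$, are bounded there by $C^m$. This follows from the product formula and the inequality $m^m/(i!\,(m-i)!)\le(2\mathrm e)^m$.

For an uncut element $K\subset\Omega^\pm$, let $P_K$ be the interpolant of $u^\pm$ on $K$. Subtracting a Taylor polynomial of degree $m$, we obtain on the same neighbourhood
$$h^j|\nabla^j(u^\pm-P_K)|\le A^\pm(Ch/R)^{m+1}\qquad(j\le2).$$

Take $v\in V_h$ with $U_y=u(y)$ for $y\notin\mathcal N_\Gamma$ and all $\alpha_z=0$. By (J), we have $u=J(u^+,u^-)$. Hence
$$u-v_z=J(u^+-P_z^+,\ u^--P_z^-).$$
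With $\mu=\beta^{1/2}$, (4) and (1) give on $B(z,2h)$
$$|\mu(u-v_z)|+h|\mu\nabla(u-v_z)|\le(Ch/R)^{m+1}(\mu^+A^++\mu^-A^-).$$

Now write $u-v=\sum_z\vartheta_z(u-v_z)+(1-\chi)(u-LU)$. The last term vanishes on cut elements. On an uncut element $K$,
$$u-LU=u-P_K+\sum_{z\in\mathcal N_\Gamma\cap K}(u-v_z)(z)N_z .$$
So $u-v$ obeys the same bound as $u-v_z$, throughout $\Omega$ and with a larger $C$. Since $u_h$ minimizes the energy error over $V_h$, the theorem follows. ∎

## 10. Scope

We assume a smooth interface that stays away from $\partial\Omega$, piecewise constant coefficients, and exact integration. The constants in Theorem 1 depend on $m$. We have not optimized them, and we report no computations. The space $V_h$ differs from the Frenet space of [1]. Our results give a high-order three-dimensional IFE theory by replacing the discontinuous Galerkin scheme of [1]; they are not an analysis of that scheme.

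## References

1. S. Adjerid, T. Lin, H. Meghaichi, *A high order geometry conforming immersed finite element for elliptic interface problems*, arXiv:2312.15342.
2. S. Adjerid, T. Lin, H. Meghaichi, *The Frenet immersed finite element method for elliptic interface problems: an error analysis*, arXiv:2411.12884.
3. F. Liu, H. Meghaichi, X. Zhang, *A priori error analysis of a high-order selective discontinuous Galerkin method for elliptic interface problems*, arXiv:2605.19039.
4. F. Liu, Y. Lin, T. Lin, X. Zhang, *A high-order geometry-conforming selective discontinuous Galerkin method and its error analysis for elliptic interface problems on curved domains*, arXiv:2611.30169.
5. Y. Lin, T. Lin, X. Zhang, M. Feng, *Geometry-conforming finite element methods for interface problems on fitted and unfitted meshes*, arXiv:2608.14484.
6. R. Guo, T. Lin, *A higher degree immersed finite element method based on a Cauchy extension for elliptic interface problems*, SIAM J. Numer. Anal. 57 (2019).
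7. R. Guo, T. Lin, *An immersed finite element method for elliptic interface problems in three dimensions*, J. Comput. Phys. 414 (2020).
8. R. Guo, X. Zhang, *Solving three-dimensional interface problems with immersed finite elements: a-priori error analysis*, arXiv:2004.08984.
9. Z. Li, T. Lin, X. Wu, *New Cartesian grid methods for interface problems using the finite element formulation*, Numer. Math. 96 (2003).
10. C.-C. Chu, I. G. Graham, T. Y. Hou, *A new multiscale finite element method for high-contrast elliptic interface problems*, Math. Comp. 79 (2010).
11. J. Guzmán, M. A. Sánchez, M. Sarkis, *A finite element method for high-contrast interface problems with error estimates independent of contrast*, J. Sci. Comput. 73 (2017).
12. C. Lehrenfeld, A. Reusken, *Analysis of a high order unfitted finite element method for elliptic interface problems*, arXiv:1602.02970.
13. E. Burman, A. Ern, *An unfitted hybrid high-order method for elliptic interface problems*, SIAM J. Numer. Anal. 56 (2018).
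14. E. Burman, J. Guzmán, M. A. Sánchez, M. Sarkis, *Robust flux error estimation of an unfitted Nitsche method for high-contrast interface problems*, arXiv:1602.00603.
15. *HoSGFEM: High-order stable generalized finite element method for elliptic interface problem*, arXiv:2510.22796.
16. Q. Zhang, C. Cui, U. Banerjee, I. Babuška, *A condensed generalized finite element method (CGFEM) for interface problems*, Comput. Methods Appl. Mech. Engrg. 391 (2022).
17. J. Guzmán, M. A. Sánchez, M. Sarkis, *Higher-order finite element methods for elliptic problems with interfaces*, ESAIM Math. Model. Numer. Anal. 50 (2016).
18. R. Rannacher, R. Scott, *Some optimal error estimates for piecewise linear finite element approximations*, Math. Comp. 38 (1982).
19. K. Höllig, U. Reif, J. Wipper, *Weighted extended B-spline approximation of Dirichlet problems*, SIAM J. Numer. Anal. 39 (2001).
20. S. Badia, F. Verdugo, A. F. Martín, *The aggregated unfitted finite element method for elliptic problems*, Comput. Methods Appl. Mech. Engrg. 336 (2018).
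21. M. A. Schweitzer, *Stable enrichment and local preconditioning in the particle-partition of unity method*, Numer. Math. 118 (2011).
22. V. L. Rvachev, T. I. Sheiko, *R-functions in boundary value problems in mechanics*, Appl. Mech. Rev. 48 (1995).
23. L. R. Scott, S. Zhang, *Finite element interpolation of nonsmooth functions satisfying boundary conditions*, Math. Comp. 54 (1990).
24. A. H. Schatz, L. B. Wahlbin, *Interior maximum-norm estimates for finite element methods, Part II*, Math. Comp. 64 (1995).
25. J. Xu, *The auxiliary space method and optimal multigrid preconditioning techniques for unstructured grids*, Computing 56 (1996).
26. S. C. Brenner, L. R. Scott, *The Mathematical Theory of Finite Element Methods*, 3rd ed., Springer, 2008.
27. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
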